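\documentclass[a4paper, 12pt, notitlepage]{amsart}
\usepackage{amssymb, amsfonts, amsthm, amsmath, mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Twisted Shintani $\sL$-functions in the left half-plane]{Maass form twisted Shintani $\sL$-functions in the left half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

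\begin{abstract}
An exact formula is given for the Maass form twisted Shintani $\sL$-functions to the left of the critical strip. It follows that they satisfy no functional equation with gamma factors, as Hough suspected, although Shintani's equation does hold at $s=\frac12$. The formula also gives the exact rate of decay, $\exp(-cX^{1/6})$ with $c$ explicit, of the smoothed Weyl sums over shapes of cubic rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be the space of real binary cubic forms
\[
 x(u,v)=x_1u^3+x_2u^2v+x_3uv^2+x_4v^3 .
\]
The group $\Gamma=\SL_2(\zed)$ acts on $V$ by substitution. It preserves the discriminant $D$, the lattice $L$ of integral forms, and the dual lattice $\hat L=\{x\in L: 3\mid x_2,x_3\}$. The $\GL_2(\zed)$-classes in $L$ correspond, with their discriminants, to the isomorphism classes of cubic rings \cite{DF64}, \cite{GGS02}. Shintani \cite{S72} showed that the Dirichlet series counting $\Gamma$-orbits in $L$ and $\hat L$ converge for $\Re(s)>1$, continue to $\bC$, and are exchanged by a functional equation.

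A form with $D(x)\ne0$ has a \emph{shape} $z_x$ in the upper half-plane $\bH$. This is the root of the Hessian of $x$ if $D(x)>0$, and the root of $x(z,1)$ if $D(x)<0$. Let $\phi$ be a Hecke-eigen Maass cusp form on $\Gamma\backslash\bH$, with Laplace eigenvalue $\frac14+\tau^2$ and Hecke eigenvalues $\rho(n)$, normalized as in (\ref{fourier}) below. For $\Lambda\in\{L,\hat L\}$, Hough \cite{H17} defined\footnote{In \cite{H17} the shape is defined by means of base points. Ours are multiples of $(0,3,0,-1)$ and $(0,1,0,1)$, as in \cite{HL20}. The second is that of \cite{H17}. The first must have its stabilizer in $\SO_2(\bR)$ for the shape to be well defined, and all such choices give the same shape.}
\[
 \sL_\pm(\Lambda,s)=\sum_{m\ge1}\frac{c_\pm(m)}{m^s},\qquad
 c_\pm(m)=\sum_{\substack{x\in\Gamma\backslash\Lambda\\ D(x)=\pm m}}\frac{\phi(z_x)}{|\Gamma_x|},
\]
where $\Gamma_x$ is the stabilizer of $x$. The substitution $u\mapsto-u$ shows that these series vanish when $\phi$ is odd, so we assume throughout that $\phi$ is even.

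The main theorem of \cite{H17} continues $\sL_\pm$ to $\Re(s)>\frac18$. Its proof bounds the smoothed Weyl sums
\[
 S_\pm(X)=\sum_{m\ge1}c_\pm(m)\psi\left(\frac mX\right),\qquad \psi\in C_c^\infty(\bR^+),
\]
by $X^{\frac18+o(1)}$. Hough later used test functions supported away from $D=0$ \cite{H19}, and these show that $\sL_\pm$ is entire. For an ordinary $L$-function, the functional equation would then describe the continuation. Here none is known, and it was suspected in \cite{H17} that there is none.

In this note we determine the continuation explicitly and settle the question of a functional equation. Write $s=\sigma+it$, $z=\xi+i\eta$ and $d\mu=\eta^{-2}d\xi\, d\eta$. Let $\hat\Lambda$ be the lattice dual to $\Lambda$, and let $|L|=1$ and $|\hat L|=9$ be the covolumes. For $y\in V$ put $y(z)=y(z,1)$ and
\[
 P_+(y,z)=\eta^{-\frac32}y(z),\qquad P_-(y,z)=\eta^{-\frac32}\left(y(z)-\tfrac{2i\eta}{3}y'(z)\right).
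\]
If $\Lambda=\hat L$, set $\nu=N=1$. If $\Lambda=L$, set $\nu=3$, and set $N=27$ or $81$ according as $\rho(3)\ne0$ or $\rho(3)=0$. Constants $\delta,q,\kappa>0$ depending on the sign are given by
\[
 (\delta,q,\kappa^6)=\left(108,\,1,\,\tfrac{16}{27}\pi^6N^2\right)\ \text{ for } +,\qquad
 (\delta,q,\kappa^6)=\left(4,\,3,\,\tfrac{4}{27}\pi^6N^2\right)\ \text{ for } -.
\]
Finally, let
\[
 G(s)=\sum_{\substack{\ell,m\ge1\\ \nu\mid m}}\frac{\rho(\ell m)}{\ell^{2s+\frac12}m^{6s-\frac12}},\qquad
 W(s)=\iint_{\bR^2}\frac{e^{(2s-\frac12)u+i\tau v}\,du\,dv}{(\cosh v+q^{-1}\cosh u)^{4s}} .
\]

\begin{theorem}\label{main}
The function $\sL_\pm(\Lambda,s)$ is entire and has polynomial growth in vertical strips. For $\sigma>1$ one has $\sL_\pm(\Lambda,1-s)=M(s)+R(s)$, where
\begin{align*}
 M(s)&=\frac{\pi\sqrt q}{3|\Lambda|}\left(\frac{\delta q^2}{16\pi^6}\right)^s\frac{\Gamma(4s)}{\Gamma(1-2s)}\,W(s)G(s),\\
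 R(s)&=\frac{\pi q}{3|\Lambda|}\left(\frac{\delta}{\pi^4}\right)^s\frac{\Gamma(2s)}{\Gamma(1-2s)}
 \sum_{\substack{y\in\Gamma\backslash\hat\Lambda\\ D(y)\ne0}}\frac1{|\Gamma_y|}\int_\bH\frac{\phi(z)\,d\mu(z)}{|P_\pm(y,z)|^{4s}} .
\end{align*}
Here $P_\pm(y,\cdot)$ has at most one zero, near which the integral is defined by analytic continuation in $s$. There are constants $C>0$ and $c\neq0$ such that $R(s)\ll(C|s|)^{4\sigma}$ for $\sigma\ge2$, and
\begin{equation}\label{Masymp}
 M(s)=(c+o(1))\,s^{-\frac32}\,\Gamma(6s)\sin(2\pi s)\,(2\kappa)^{-6s}
\end{equation}
as $|s|\to\infty$ in any sector $|\arg s|\le\vartheta<\frac\pi2$.
\end{theorem}

Call a finite product $e^{bs}\prod_j\Gamma(a_js+b_j)^{\pm1}$, with $a_j\in\bR\setminus\{0\}$ and $b,b_j\in\bC$, a \emph{gamma factor}. Let $\sG$ be the ring of finite linear combinations of gamma factors. It contains the rational functions and the entries of Shintani's gamma matrix. By a \emph{Dirichlet series} we mean any series $\sum d_n\lambda_n^{-s}$, with $\lambda_n>0$, which converges absolutely in a right half-plane.

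\begin{theorem}\label{nofe}
Let $a_+,a_-,\gamma_1,\dots,\gamma_J\in\sG$, and let $D_1,\dots,D_J$ be arbitrary Dirichlet series. If
\begin{equation}\label{fe}
 a_+(s)\sL_+(\Lambda,1-s)+a_-(s)\sL_-(\Lambda,1-s)=\sum_{j=1}^J\gamma_j(s)D_j(s)
\end{equation}
in a right half-plane, then $a_+=a_-=0$.
\end{theorem}

So there is no scalar or matrix functional equation with gamma factors, whatever finite list of dual series is allowed. At the central point, however, Shintani's equation survives the twist unchanged.

\begin{theorem}\label{central}
One has
\[
 \sL_+(L,\tfrac12)=\sqrt3\,\sL_-(\hat L,\tfrac12),\qquad \sL_-(L,\tfrac12)=3\sqrt3\,\sL_+(\hat L,\tfrac12).
\]
\end{theorem}

Theorem \ref{main} also yields the optimal form of the estimate for Weyl sums.

\begin{theorem}\label{weyl}
Let $0\ne\psi\in C_c^\infty(\bR^+)$, and let $a$ be the least point of its support. Suppose that $|(u\frac{d}{du})^n\psi|\le C^{n}n^{\beta n}$ for all $n\geq1$, for some $C$ and some $\beta<\frac32$. Then
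\[
 \limsup_{X\to\infty}\frac{\log|S_\pm(X)|}{(aX)^{1/6}}=-\kappa .
\]
Without the condition on the derivatives, the limit superior is still at least $-\kappa$.
\end{theorem}

\begin{rem}
Such weights $\psi$ exist for every $\beta>1$. For $\Lambda=L$ and $\rho(3)\ne0$, the constant $\kappa$ is $432^{1/6}\pi$ for positive discriminants and $108^{1/6}\pi$ for negative ones.
\end{rem}

The term $R$ has degree four and dominates on vertical lines. The term $M$ has degree six and dominates in sectors. The discrepancy is visible in the zeros.

\begin{corollary}\label{zeros}
As $T\to\infty$, the function $\sL_\pm(\Lambda,s)$ has $(\frac6\pi+o(1))T\log T$ zeros in $|s|\le T$, counted with multiplicity. For every sufficiently large fixed $\sigma_0$, only $(\frac4\pi+o(1))T\log T$ of them satisfy $1-\sigma_0\le\sigma\le\sigma_0$.
\end{corollary}

\subsection*{Related work}
Equidistribution of shapes is due to Terr \cite{T97}; see also \cite{BH16}. The twisted orbital integral, and its factorization by Selberg's principle \cite{S56}, come from \cite{H17}. We reprove the entire continuation by the method of \cite{H19} and do not claim it as new. Hough and Lee \cite{HL22} found a substitute for the approximate functional equation and proved subconvexity. Lee and Takloo-Bighash \cite{LT24} continued the adelic orbital integral meromorphically for all test functions. The series $G$ occurs in \cite{H17}. For $\nu=1$ it equals $L(2s+\frac12,\phi)L(6s-\frac12,\phi)/\zeta(8s)$, as in \cite{LT24}. Sato \cite{S94} proved functional equations for automorphic twists when the prehomogeneous vector space has a symmetric structure. Theorem \ref{nofe} shows that they do not extend to all prehomogeneous vector spaces.

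\section{Background}

Write $G^1=\SL_2(\bR)$, $K=\SO_2(\bR)$ and $e(z)=e^{2\pi iz}$. The Mellin transform is $\tilde\omega(s)=\int_0^\infty\omega(r)r^{s-1}dr$. The letter $\ve$ denotes a sign, and $\delta,q,\kappa$ are the constants belonging to $\ve$. Implied constants may depend on $\phi$.

\subsection{Automorphic forms}
A reference for this material is \cite{I02}. The numbers $\tau$ and $\rho(n)$ are real, $\rho(n)\ll n^{1/2}$, and
\begin{equation}\label{fourier}
 \phi(z)=2\sqrt\eta\sum_{n\ge1}\rho(n)K_{i\tau}(2\pi n\eta)\cos(2\pi n\xi).
\end{equation}
By Selberg's principle, $\phi$ is an eigenfunction of every invariant integral operator. We may therefore fix a smooth point-pair invariant $k$ of compact support with
\begin{equation}\label{selberg}
 \int_\bH k(z',z)\phi(z)\,d\mu(z)=\phi(z').
\end{equation}

The translates $\phi\circ g$, $g\in G^1$, are uniformly bounded solutions of a single elliptic equation with analytic coefficients. So each point of $\bH$ has a complex neighborhood to which they all extend holomorphically, with a common bound. In particular, all covariant derivatives of $\phi$ are bounded.

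The \emph{disc coordinate} $w$ attached to $g\in G^1$ is defined by $z=g\left(i\frac{1-w}{1+w}\right)$. In this coordinate $d\mu=4(1-|w|^2)^{-2}d^2w$. Separation of variables gives
\begin{equation}\label{polar}
 \phi=U_0F_0(|w|^2)+\sum_{n\ge1}\left(U_nw^n+\overline{U_n}\bar w^n\right)F_n(|w|^2),\qquad U_n=\frac{\partial_w^n\phi|_{w=0}}{n!}.
\end{equation}
Here $F_n$ is smooth and real, depends only on $n$ and $\tau$, and has $F_n(0)=1$. Put $\phi_n(g)=\Re\, U_n$.

Suppose that $gi=\xi+i\eta$, and write $\frac{dz}{dw}(0)=-2i\eta e^{i\theta}$. As $\eta\to\infty$, the asymptotic expansion of $K_{i\tau}$ gives $\phi=\Re\, e(z)$ and $\partial_z^n\phi=\frac12(2\pi i)^ne(z)$ for $n\ge1$, up to errors $O(\eta^{-1}e^{-2\pi\eta})$. Every derivative of $z(w)$ at $0$ is $O(\eta)$. The chain rule now gives
\begin{equation}\label{cusp}
 \phi_n(g)=b_n\eta^ne^{-2\pi\eta}\left(\cos(2\pi\xi+n\theta)+O_n(\eta^{-1})\right),\qquad b_n>0 .
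\end{equation}

\subsection{Binary cubic forms}
Let $G^1$ act by $g\cdot x=x\circ g^{-1}$, regarding $(u,v)$ as a column vector. Then $z_{g\cdot x}=gz_x$. The group $\bR^+\times G^1$ is transitive on $V_\ve=\{\ve D>0\}$, and simply transitive on $V_-$. The pairing
\[
 \langle x,y\rangle=x_4y_1-\tfrac13x_3y_2+\tfrac13x_2y_3-x_1y_4
\]
is $G^1$-invariant, and $L$ and $\hat L$ are dual under it. Put $\hat f(y)=\int_Vf(x)e(\langle x,y\rangle)\,dx$.

By \cite{S72}, the non-zero orbits of discriminant zero in $\hat\Lambda$ are of two kinds. The first kind is represented by $(0,0,0,m)$, $m\geq1$, whose stabilizer is the group of integer translations. The second kind has trivial stabilizer and is represented by
\begin{equation}\label{double}
 (0,0,m,n),\qquad m\ge1,\quad\nu\mid m,\quad0\le n<m .
\end{equation}

The forms of a given sign and shape fill out a punctured plane. Set
\[
 E_+(z)=\eta^{-\frac32}(u-zv)^3,\qquad E_-(z)=\eta^{-\frac32}(u-zv)^2(u-\bar zv).
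\]
Then $\langle E_\ve(z),y\rangle=-P_\ve(y,z)$. Also $g\cdot E_\ve(z)$ is a unimodular multiple of $E_\ve(gz)$, so that $|P_\ve(g\cdot y,gz)|=|P_\ve(y,z)|$. The map $(\alpha,z)\mapsto x=\Re(\alpha E_\ve(z))$ is a diffeomorphism $\bC^\times\times\bH\to V_\ve$, and
\begin{equation}\label{coords}
 z_x=z,\qquad|D(x)|=\delta|\alpha|^4,\qquad dx=\frac{\delta q}{3}|\alpha|^2\,d^2\alpha\,d\mu(z).
\end{equation}
By homogeneity it is enough to check (\ref{coords}) at $(\alpha,z)=(1,i)$. There the derivatives of $x$ in $\Re\alpha$, $\Im\alpha$, $\xi$ and $\eta$, the last taken modulo $x$, are
\begin{align*}
 &(1,0,-3,0),\ (0,3,0,-1),\ (0,-3,0,3),\ (0,0,-6,0)&&\text{for }\ve=+,\\
 &(1,0,1,0),\ (0,1,0,1),\ (0,-3,0,-1),\ (0,0,2,0)&&\text{for }\ve=-.
\end{align*}
The first vector in each row is $x$ itself, of discriminant $108$ or $-4$. The determinants have absolute values $36$ and $4$.

Put $y_+=(0,3,0,-1)$ and $y_-=(0,9,0,1)$. For $y\in V_\ve$, choose any $g_y\in G^1$ with $y\in\bR^+g_y\cdot y_\ve$.

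\begin{lemma}\label{phase}
Fix $y\ne0$, and write $P=P_\ve(y,\cdot)$ and $\Theta=\log|P|^2$.
\begin{enumerate}
\item If $\ve D(y)\ge0$, then $P$ has no zero. If $\ve D(y)<0$, then $\Theta$ has no critical point and $P$ vanishes only at $z_y$. At that point $P$ is a real analytic local coordinate, and $d\mu/d^2P=\frac12q^{3/2}|D(y)|^{-1/2}$.
\item If $\ve D(y)>0$, then the only critical point of $\Theta$ is $g_yi$, and $|P|^4=\frac{16}{729}\delta|D(y)|$ there. In the disc coordinate $w=w_1+iw_2$ attached to $g_y$, the function $\Theta_\ve=\Theta-\Theta(g_yi)$ is independent of $y$ and even in $w_2$. Moreover
\[
 \Theta_+=\log\frac{|1+w^3|^2}{(1-|w|^2)^3},\qquad\Theta_-=3w_1^2+27w_2^2+O(|w|^3).
\]
\item If $D(y)\ne0$, then outside a compact set $|P|\gg e^{\operatorname{dist}(z,i)/2}$, $|\nabla\Theta|\gg1$, and each covariant derivative of $\Theta$ of positive order is bounded.
\end{enumerate}
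\end{lemma}

\begin{proof}
Given $g$, put $A=P_+(g^{-1}\cdot y,i)$ and $B=P_-(g^{-1}\cdot y,i)$. In the basis $(i,1),(-i,1)$ of $\bC^2$, the form $g^{-1}\cdot y$ has coefficients $(A,3B,3\bar B,\bar A)$. Hence
\begin{equation}\label{disc}
 \tfrac{64}{27}D(y)=|A|^4-6|A|^2|B|^2-3|B|^4+8\Re(\bar AB^3),
\end{equation}
and in the disc coordinate attached to $g$,
\begin{equation}\label{Pdisc}
\begin{aligned}
 (1-|w|^2)^{\frac32}|P_+|&=|A+3Bw+3\bar Bw^2+\bar Aw^3|,\\
 (1-|w|^2)^{\frac32}|P_-|&=|B+2\bar Bw+\bar Aw^2+\bar w(A+2Bw+\bar Bw^2)|.
\end{aligned}
\end{equation}
At $w=0$, therefore, $\partial_w\Theta$ equals $3B/A$ for $\ve=+$ and $2\bar B/B+\bar A/\bar B$ for $\ve=-$.

Three conditions thus decide whether $gi$ is a zero or a critical point. The condition $A=0$ says that $D(y)<0$ and $z_y=gi$. The condition $B=0$ says that $g^{-1}\cdot y\in\bR^+K\cdot y_+$, that is, $D(y)>0$ and $z_y=gi$. The solutions of $A\bar B+2B^2=0$ with $B\ne0$ are parametrized by $B\in\bC^\times$, so they form a single orbit of $\bR^+\times K$. This orbit contains $y_-$, for which $(A,B)=(-8,4)$. So the third condition says that $D(y)<0$ and $g_yi=gi$.

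At a zero, $|P|\sim3|Bw|$ for $\ve=+$ and $|P|\sim|Aw|$ for $\ve=-$. With (\ref{disc}) this gives (1). For (2), substitute $(A,B)=(-4,0)$ and $(-8,4)$ in (\ref{disc}) and (\ref{Pdisc}).

For (3), note that the first two coefficients of a non-singular form do not both vanish. The Cartan decomposition therefore gives $|A|+|B|\gg e^{\operatorname{dist}(gi,i)/2}$. So, as $gi$ leaves every compact set, the unit vector in the direction of $(A,B)$ approaches the zero set of the quartic (\ref{disc}). We have just seen that none of $A$, $B$, $A\bar B+2B^2$ vanishes at a unit vector in that set. Thus $|A|\asymp|B|$ and $|A\bar B+2B^2|\asymp|B|^2$, and (3) follows from (\ref{Pdisc}).
\end{proof}

Suppose that $\Psi$ is smooth and supported near a zero of $P$. Then
\begin{equation}\label{reg}
 \int_\bH\Psi|P|^{-4s}d\mu=\int_\bC\Psi_1(P)|P|^{-4s}d^2P=\pi\int_0^\infty\Psi_2(r)r^{-2s}dr,
\end{equation}
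where $\Psi_1=\Psi\,d\mu/d^2P$, and $\Psi_2\in C_c^\infty([0,\infty))$ is the mean of $\Psi_1$ on $|P|^2=r$. Integration by parts continues (\ref{reg}) from $\sigma<\frac12$ to $\bC$, with rapid decay on vertical lines. The poles are simple and lie at $2s=1,2,\dots$, where $1/\Gamma(1-2s)$ cancels them. The polar part at $s=\frac12$ is $\pi\Psi_1(0)/(1-2s)$. Together with a partition of unity, this defines the integrals in Theorem \ref{main}.

\section{Dirichlet series}

Let $f$ be a $K$-invariant Schwartz function on $V$, and put $f_\lambda(x)=f(\lambda x)$. For $z=gi$ write $f(x;z)=f(g^{-1}\cdot x)$. We use the orbital integral
\[
 Z(f,\Lambda;s)=\int_0^\infty J_\Lambda(f_\lambda)\lambda^{4s}\frac{d\lambda}\lambda,\qquad
 J_\Lambda(f)=\frac12\int_{\Gamma\backslash\bH}\phi(z)\sum_{x\in\Lambda}f(x;z)\,d\mu(z),
\]
in which the singular forms are retained.

\begin{lemma}\label{orbital}
The function $Z(f,\Lambda;s)$ is entire, is bounded in each vertical strip by a Schwartz seminorm of $f$, and satisfies
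\begin{equation}\label{Zfe}
 Z(f,\Lambda;1-s)=|\Lambda|^{-1}Z(\hat f,\hat\Lambda;s).
\end{equation}
For $\sigma>1$,
\begin{equation}\label{unfold}
 Z(f,\Lambda;s)=\sideset{}{'}\sum_{x\in\Gamma\backslash\Lambda}\frac1{|\Gamma_x|}\int_0^\infty\lambda^{4s}\int_\bH\phi(z)f(\lambda x;z)\,d\mu(z)\frac{d\lambda}\lambda,
\end{equation}
the sum running over the orbits with finite stabilizer. The value $Z(f,\Lambda;\frac12)$ depends only on the function $f^\natural(x)=\int_0^\infty f(\lambda x)\lambda\,d\lambda$ on $V\setminus\{0\}$.
\end{lemma}

\begin{proof}
The term $x=0$ may be dropped, since $\phi$ has mean zero. For $z=gi$ in the standard fundamental domain, $\|g^{-1}\cdot x\|\gg\eta^{-3/2}\|x\|$. Hence, for every $b>4$,
\[
 \sum_{x\in\Lambda\setminus\{0\}}|f(\lambda x;z)|\ll_b\lambda^{-b}\eta^{\frac{3b}2}\sup_{x\in V}\|x\|^b|f(x)| .
\]
As $\phi$ decays exponentially, $J_\Lambda(f_\lambda)$ decays rapidly as $\lambda\to\infty$. Poisson summation gives $J_\Lambda(f_\lambda)=|\Lambda|^{-1}\lambda^{-4}J_{\hat\Lambda}((\hat f)_{1/\lambda})$, so it also decays rapidly as $\lambda\to0$. This proves the first sentence of the lemma.

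For $\sigma>1$, the same estimate, with $4<b<4\sigma$ for $\lambda\le1$, gives absolute convergence, and we may unfold. The orbit of $(0,0,0,m)$ contributes zero, because $f((0,0,0,\lambda m);z)$ is independent of $\xi$ and $\phi$ has no constant term. This proves (\ref{unfold}).

Suppose that $f^\natural=0$. The function $F(x)=\int_0^1f(rx)r\,dr$ is smooth, and it equals $-\int_1^\infty f(rx)r\,dr$ for $x\neq0$. So $F$ is a $K$-invariant Schwartz function. Since $\lambda J_\Lambda(f_\lambda)$ is the derivative of $\lambda^2J_\Lambda(F_\lambda)$, we obtain $Z(f,\Lambda;\frac12)=0$.
\end{proof}

From now on, fix $\omega\in C_c^\infty(\bR^+)$. In the coordinates (\ref{coords}), take $f(x)=\omega(|\alpha|)k(z_x,i)$ on $V_\ve$, and take $f=0$ elsewhere. By (\ref{selberg}) and (\ref{unfold}),
\begin{equation}\label{factor}
 Z(f,\Lambda;s)=\delta^s\,\tilde\omega(4s)\,\sL_\ve(\Lambda,s).
\end{equation}
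By (\ref{coords}),
\begin{equation}\label{fhat}
 \hat f(y;z)=\frac{\delta q}3\int_\bH k(z',z)\,\Omega(|P_\ve(y,z')|)\,d\mu(z'),
\end{equation}
where $\Omega(r)=\int_\bC|\alpha|^2\omega(|\alpha|)e(r\Re\alpha)\,d^2\alpha$ is a Schwartz function.

\begin{lemma}\label{mellin}
Let $y\ne0$, $P=P_\ve(y,\cdot)$ and $\sigma>0$. Let $\Psi$ be a smooth function on $\bH$ such that $\Psi|P|^{-4\sigma}$ is integrable outside a compact set. Then
\[
 \int_0^\infty\lambda^{4s}\int_\bH\Psi\,\Omega(\lambda|P|)\,d\mu\,\frac{d\lambda}\lambda=\tilde\omega(4-4s)\,\pi^{1-4s}\frac{\Gamma(2s)}{\Gamma(1-2s)}\int_\bH\Psi|P|^{-4s}d\mu .
\]
\end{lemma}

\begin{proof}
By the Fourier transform of $|\alpha|^{4s-2}$ on $\bC$, the factor in front of the last integral is $\tilde\Omega(4s)$. If $P$ has no zero on the support of $\Psi$, the lemma is therefore Fubini's theorem. It remains to treat $\Psi$ supported near the zero. The inner integral on the left is then $\int_\bC\Psi_1(P)\Omega(\lambda|P|)\,d^2P$. This is bounded. By Parseval's identity it decays rapidly as $\lambda\to\infty$, since $\omega$ vanishes near $0$. So both sides are holomorphic for $\sigma>0$. They agree for $0<\sigma<\frac12$, again by Fubini's theorem.
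\end{proof}

Write $I(y,s)=\int_\bH\phi(z)|P_\ve(y,z)|^{-4s}d\mu(z)$. The next lemma evaluates the singular terms.

\begin{lemma}\label{singular}
For $\sigma>1$, the sum of $I(y,s)$ over the forms (\ref{double}) is
\[
 \frac{\pi^{2s}q^{2s-\frac12}\Gamma(4s)}{(2\pi)^{4s}\Gamma(2s)}W(s)G(s).
\]
\end{lemma}

\begin{proof}
For $y=(0,0,m,n)$ we have $|P_\ve|^2=m^2\eta^{-3}\left((\xi+\frac nm)^2+\frac{\eta^2}{q^2}\right)$. The integral of $|P_\ve|^{-4\sigma}$ over $\xi$ is a constant multiple of $m^{-4\sigma}\eta^{2\sigma+1}$. With the decay of $K_{i\tau}$, this justifies the interchanges that follow.

Translate $\xi$ by $-\frac nm$ and insert (\ref{fourier}). Summation over $n$ keeps the frequencies $\ell m$, each multiplied by $m$. After replacing $z$ by $z/(\ell m)$, we obtain $G(s)$ times
\begin{multline*}
 2\int_0^\infty\eta^{6s-\frac32}K_{i\tau}(2\pi\eta)\int_\bR\frac{\cos(2\pi\xi)\,d\xi}{(\xi^2+\eta^2/q^2)^{2s}}\,d\eta\\
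 =\frac{4\pi^{2s}q^{2s-\frac12}}{\Gamma(2s)}\int_0^\infty\eta^{4s-1}K_{i\tau}(2\pi\eta)K_{2s-\frac12}\left(\frac{2\pi\eta}q\right)d\eta .
\end{multline*}
Now use $K_\lambda(r)=\frac12\int_\bR e^{-r\cosh u+\lambda u}du$ for both Bessel functions, and integrate in $\eta$.
\end{proof}

\begin{lemma}\label{nonsingular}
If $D(y)\ne0$ and $\sigma\ge2$, then $\sin(2\pi s)I(y,s)\ll C^\sigma e^{2\pi|t|}|D(y)|^{-\sigma}$, with constants independent of $y$.
\end{lemma}

\begin{proof}
Write $y=|D(y)|^{1/4}g\cdot y_0$, where $y_0$ is one of two fixed forms, and let $P=P_\ve(y_0,\cdot)$. Then
\begin{equation}\label{normalize}
 I(y,s)=|D(y)|^{-s}\int_\bH\phi(gz)|P|^{-4s}d\mu(z).
\end{equation}
By Lemma \ref{phase}, the part of the integral away from the zero of $P$, if there is one, is $O(C^\sigma)$. Near the zero, the uniform analyticity of $\phi\circ g$ gives
\[
 \phi(gz)\frac{d\mu}{d^2P}=\sum_{j,l\geq0}e_{j,l}P^j\bar P^l,\qquad e_{j,l}\ll(2r)^{-j-l},
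\]
with $r>0$ independent of $g$. The integral over the coordinate disc $|P|<r$ is therefore
\[
 \pi\sum_{j\geq0}\frac{e_{j,j}\,r^{2j+2-4s}}{j+1-2s}.
\]
The lemma follows, since $\sin(2\pi s)/(j+1-2s)\ll e^{2\pi|t|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $s$, take $\omega(r)=\omega_0(r)r^{-4it}$, where $\omega_0\ge0$ is fixed and non-zero. Then $\tilde\omega(4s)=\tilde\omega_0(4\sigma)>0$, and each seminorm of $f$ grows polynomially in $t$. So (\ref{factor}) and Lemma \ref{orbital} show that $\sL_\ve$ is entire, with polynomial growth in strips.

Let $\sigma>1$. Apply (\ref{Zfe}), unfold the right side by (\ref{unfold}), and insert (\ref{fhat}). For fixed $y$ and $\lambda$, the double integral over $z$ and $z'$ converges absolutely. Indeed, the convolution of $|\phi|$ with $|k|$ is bounded and decays rapidly as $\eta\to\infty$, so Lemma \ref{phase}(3) and the first paragraph of the proof of Lemma \ref{singular} apply. Hence (\ref{selberg}) removes $k$. Now apply Lemma \ref{mellin} and cancel $\tilde\omega(4-4s)$, which we may arrange to be non-zero. This gives
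\[
 \delta^{1-s}\sL_\ve(\Lambda,1-s)=\frac{\delta q}{3|\Lambda|}\pi^{1-4s}\frac{\Gamma(2s)}{\Gamma(1-2s)}\sideset{}{'}\sum_{y\in\Gamma\backslash\hat\Lambda}\frac{I(y,s)}{|\Gamma_y|}.
\]
By Lemma \ref{singular}, this is the stated formula.

We have $1/\Gamma(1-2s)=\Gamma(2s)\sin(2\pi s)/\pi$, and Stirling's formula gives $|\Gamma(2s)|^2e^{2\pi|t|}\ll|2s|^{4\sigma}$ for $\sigma\geq2$. The bound for $R$ thus follows from Lemma \ref{nonsingular} and the convergence of Shintani's series.

To estimate $M$, write
\[
 W(s)=\iint e^{-\frac u2+i\tau v}h^{-4s}\,du\,dv,\qquad h=e^{-\frac u2}(\cosh v+q^{-1}\cosh u).
\]
The function $h$ has positive definite Hessian and grows exponentially in all directions. Its minimum $h_0$ is attained at $v=0$, $e^u=q+\sqrt{q^2+3}$. One finds $h_0^4=2^{12}3^{-6}$ for $q=1$ and $h_0^4=2^{10}3^{-7}$ for $q=3$. Hence $W(s)\ll h_0^{-4\sigma}$ for $\sigma\ge2$. By Laplace's method, $W(s)\sim c_1s^{-1}h_0^{-4s}$ in $|\arg s|\le\vartheta$, with $c_1\neq0$.

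Next, $G$ is a Dirichlet series in $(\ell m^3)^{-2s}$. Its first non-zero term has $\ell m^3=N$, because $\rho(3)=0$ implies $\rho(6)=0$ and $\rho(9)=-1$. Finally, $\Gamma(4s)\Gamma(2s)\sim c_2s^{-1/2}(16/729)^s\Gamma(6s)$, and for either sign
\[
 \frac{\delta q^2}{16\pi^6}\cdot\frac{16}{729\,h_0^4N^2}=(2\kappa)^{-6}.
\]
This proves (\ref{Masymp}).
\end{proof}

The same estimates give $M(s)\ll|\Gamma(6s)|e^{2\pi|t|}(2\kappa)^{-6\sigma}$ throughout $\sigma\ge2$. Rotating the path in Euler's integral through $\pm\frac\pi3$ shows that $|\Gamma(6s)|e^{2\pi|t|}\le2^{6\sigma}\Gamma(6\sigma)$. Therefore
\begin{equation}\label{Mbound}
 M(s)\ll\Gamma(6\sigma)\kappa^{-6\sigma},\qquad\sigma\ge2 .
\end{equation}
This is nearly attained on two rays. By Theorem \ref{main} and Stirling's formula,
\begin{equation}\label{ray}
 |\sL_\ve(\Lambda,1-s)|=\sigma^{O(1)}\Gamma(6\sigma)\kappa^{-6\sigma},\qquad\arg s=\pm\tfrac\pi3,\quad\sigma\to\infty .
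\end{equation}

\begin{proof}[Proof of Theorem \ref{central}]
Take $\tilde\omega(2)=1$. Apply Lemma \ref{mellin} to (\ref{fhat}), with $\Psi=k(\cdot,i)$ and $s=\frac12$. Since $1/\Gamma(1-2s)$ vanishes there, only the pole of (\ref{reg}) contributes. By Lemma \ref{phase}(1), $(\hat f)^\natural$ vanishes off $V_{-\ve}$, and on $V_{-\ve}$
\[
 (\hat f)^\natural(y)=\frac{\delta q^{5/2}}6\,\frac{k(z_y,i)}{|D(y)|^{1/2}} .
\]
Let $f^*$ and $\delta^*$ be the analogues of $f$ and $\delta$ for the sign $-\ve$. Then $(f^*)^\natural$ also vanishes off $V_{-\ve}$, and equals $\sqrt{\delta^*}\,k(z_y,i)|D(y)|^{-1/2}$ on it. Lemma \ref{orbital} and (\ref{factor}) give
\[
 \sqrt\delta\,\sL_\ve(L,\tfrac12)=Z(\hat f,\hat L;\tfrac12)=\frac{\delta q^{5/2}}{6\sqrt{\delta^*}}Z(f^*,\hat L;\tfrac12)=\frac{\delta q^{5/2}}6\sL_{-\ve}(\hat L,\tfrac12).
\]
The constant $\sqrt\delta\,q^{5/2}/6$ is $\sqrt3$ for $\ve=+$ and $3\sqrt3$ for $\ve=-$.
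\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
By Mellin inversion and Theorem \ref{main}, for every $\sigma\ge2$,
\[
 S_\ve(X)=\frac1{2\pi}\int_\bR\tilde\psi(1-s)X^{1-s}\left(M(s)+R(s)\right)dt .
\]
Choose $6\sigma=\kappa(aX)^{1/6}$. Integration by parts gives $\tilde\psi(1-s)\ll a^{-\sigma}(2C)^nn^{\beta n}|s|^{-n}$ for all $n\geq1$. By (\ref{Mbound}) and the case $n=2$, the contribution of $M$ is
\[
 \ll X\,\Gamma(6\sigma)(\kappa^6aX)^{-\sigma}\ll Xe^{-\kappa(aX)^{1/6}} .
\]
By the case $n=\lceil4\sigma\rceil+2$, the contribution of $R$ is $\ll X^{1-\sigma}\sigma^{4\beta\sigma}e^{O(\sigma)}$. This is smaller, because $4\beta<6$. The upper bound follows.

Now let $\psi\neq0$ be arbitrary, and suppose that the limit superior is less than $-\kappa$. Then $S_\ve(X)\ll\exp(-\kappa(bX)^{1/6})$ for some $b>a$, and $S_\ve(X)=0$ for small $X$. The identity
\[
 \int_0^\infty S_\ve(X)X^{s-2}dX=\tilde\psi(1-s)\sL_\ve(\Lambda,1-s)
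\]
holds for $\sigma<0$, and hence everywhere. Its left side is $O(\Gamma(6\sigma)(\kappa^6b)^{-\sigma})$ for $\sigma\ge2$. By (\ref{ray}), $\tilde\psi(1-s)\ll\sigma^{O(1)}b^{-\sigma}$ as $\sigma\to\infty$ on the rays $\arg s=\pm\frac\pi3$.

Fix $a<a'<b$, and consider the function $\int_a^{a'}\psi(u)(a'/u)^sdu$. It is entire of exponential type and bounded for $\sigma\le0$. For $\sigma\ge0$ it differs from $(a')^s\tilde\psi(1-s)$ by $O(1)$, so it is bounded on the two rays as well. By the Phragm\'en--Lindel\"of principle it is constant, and letting $s\to-\infty$ shows that it is zero. Hence $\psi=0$ on $[a,a']$, contrary to the definition of $a$.
\end{proof}

\section{Functional equations}

On vertical lines, Theorem \ref{main} becomes an asymptotic functional equation with infinitely many dual series. We will show that no finite collection can replace them. Put
\[
 \gamma_0(s)=\left(\frac{729}{16\pi^4}\right)^s\frac{\Gamma(2s)}{\Gamma(1-2s)},\qquad
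 c_{\ve,n}(m)=\sum_{\substack{y\in\Gamma\backslash\hat\Lambda\\ D(y)=\ve m}}\frac{\phi_n(g_y)}{|\Gamma_y|}.
\]

\begin{proposition}\label{expansion}
There are formal series $\beta_{\ve,n}\in s^{-1-\lceil n/2\rceil}\bC[[s^{-1}]]$ such that, for fixed $\sigma>1$ and $|t|\to\infty$,
\[
 \frac{\sL_\ve(\Lambda,1-s)}{\gamma_0(s)}\sim\sum_{n\ge0}\beta_{\ve,n}(s)\sum_{m\ge1}\frac{c_{\ve,n}(m)}{m^s}
\]
as an asymptotic expansion in powers of $s^{-1}$. The coefficient of $s^{-1}$ in $\beta_{\ve,0}$ is non-zero. For each $\ve$, infinitely many $\beta_{\ve,n}$ are non-zero.
\end{proposition}

\begin{proof}
On a vertical line $M(s)$ decays exponentially, so only $R(s)$ matters. Use (\ref{normalize}). The estimates below are uniform in $g$, and so may be summed over $y$.

A neighborhood of a zero of $P$ contributes $O(|t|^{-\infty})$, by the discussion of (\ref{reg}). So does the region away from zeros and critical points. To see this, integrate $|P|^{-4s}=e^{-2s\Theta}$ by parts repeatedly along $\nabla\Theta/|\nabla\Theta|^2$, using Lemma \ref{phase}(3). By Lemma \ref{phase}(2), what remains of $R(s)/\gamma_0(s)$ is a non-zero constant times
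\[
 \sum_{\substack{y\in\Gamma\backslash\hat\Lambda\\ \ve D(y)>0}}\frac{|D(y)|^{-s}}{|\Gamma_y|}\int\chi(|w|)\,\phi\,e^{-2s\Theta_\ve(w)}d\mu .
\]
Here $w$ is the disc coordinate attached to $g_y$, and $\chi\ge0$ is a cutoff of small support, equal to $1$ near $0$.

By the Morse lemma, $2\Theta_\ve=|\zeta|^2$ in a suitable coordinate $\zeta$. Averaging over circles turns the integral into $\int_0^\infty e^{-sr}\Psi(r)\,dr$, with $\Psi\in C_c^\infty([0,\infty))$. This has the expansion $\sum_j\Psi^{(j)}(0)s^{-1-j}$ as $|s|\to\infty$ anywhere in $\sigma\ge0$. The number $\Psi^{(j)}(0)$ is a fixed linear function of the $2j$-jet of $\phi$ at $w=0$. Now insert (\ref{polar}) and use $\Theta_\ve(\bar w)=\Theta_\ve(w)$. This gives the required expansion, in which $\beta_{\ve,n}$ is a non-zero multiple of the asymptotic series of
\[
 Y_n(s)=\int\chi(|w|)\,w^nF_n(|w|^2)\,e^{-2s\Theta_\ve(w)}d\mu .
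\]

To show that this series is non-zero, we may let $s\to+\infty$ through real values. First, $Y_0(s)\asymp s^{-1}$. For $\ve=-$ and $n=2j$,
\[
 s^{1+j}\,Y_{2j}(s)\longrightarrow4\int_\bC w^{2j}e^{-6w_1^2-54w_2^2}\,d^2w .
\]
By the formula for Gaussian moments, the limit is a positive multiple of $(\frac1{12}-\frac1{108})^j$. So $\beta_{-,2j}\neq0$.

For $\ve=+$ and $n=3j$, the mean of $w^{3j}e^{-2s\Theta_+}$ on the circle $|w|=r$ is
\[
 (1-r^2)^{6s}\sum_{l\ge0}\binom{-2s}{l}\binom{-2s}{l+j}r^{6(l+j)} .
\]
Every term has sign $(-1)^j$. The function $F_{3j}$ is positive near $0$, and the rest of the disc contributes an exponentially small amount. The term $l=0$ therefore gives $|Y_{3j}(s)|\gg s^{j}s^{-3j-1}$. So $\beta_{+,3j}\neq0$.
\end{proof}

To separate the sequences $c_{\ve,n}$, we use discriminants of very small class number. The discriminant of an integral form is $0$ or $1$ modulo $4$, and on $\hat L$ it is divisible by $27$. Let $m_\ve$ be the least positive integer for which $\ve m_\ve$ satisfies the conditions applying to $\hat\Lambda$. Thus $(m_+,m_-)=(1,3)$ if $\hat\Lambda=L$, and $(m_+,m_-)=(81,27)$ if $\hat\Lambda=\hat L$. In what follows $p$ runs over the odd primes $p\equiv2\pmod9$. Define $\eta_\ve(p)$ by the following table.
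\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|l|c}
 \hat\Lambda&\ve m_\ve p^2&\text{forms of this discriminant}&\eta_\ve(p)\\ \hline
 L&p^2&(0,1,1,\frac{1-p^2}4)&\frac{\sqrt3}2p\\
 L&-3p^2&(0,1,1,\frac{1+3p^2}4)&\frac{3\sqrt3}2p\\
 \hat L&81p^2&(0,3,3,\frac{3-3p^2}4)&\frac{\sqrt3}2p\\
 \hat L&-27p^2&(0,3,3,\frac{3+p^2}4),\ (1,0,0,p),\ (1,0,0,-p)&\frac{\sqrt3}2p^{1/3}
\end{array}
\]

\begin{lemma}\label{special}
The $g_y$ may be chosen so that the following holds. Let $c$ be a non-trivial finite linear combination of the $c_{\ve,n}$, and let $n$ be the largest index occurring in it. Then
\[
 0<\limsup_{p\to\infty}\frac{|c(m_\ve p^2)|}{\eta_\ve(p)^ne^{-2\pi\eta_\ve(p)}}<\infty .
\]
\end{lemma}

\begin{proof}
We first show that the table lists each $\Gamma$-orbit exactly once. A cubic field of discriminant $p^2$ is cyclic of conductor $p$, which requires $p\equiv1\pmod3$. A cubic field of discriminant $-3p^2$ is pure, and Dedekind's formula for the discriminant \cite{D00} requires $p\equiv\pm1\pmod9$. So a cubic ring of discriminant $p^2$ or $-3p^2$ has index $p$ in $\zed^3$ or in $\zed\times\zed[e(\frac13)]$, respectively. Such subrings correspond to two-dimensional subalgebras of $\bF_p^3$ or of $\bF_p\times\bF_{p^2}$, and are unique up to isomorphism. The forms in the first two rows are fixed by $u\mapsto-u-v$, which has determinant $-1$. So each of these two $\GL_2(\zed)$-classes is a single $\Gamma$-orbit. All stabilizers in the table are trivial, since the forms of positive discriminant have $\Im z_y>1$.

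For the last two rows we use Nakagawa's theorem \cite{N98}, conjectured by Ohno. Count orbits with weight $1/|\Gamma_y|$. The theorem says that the number of orbits in $\hat L$ of discriminant $-27d$ equals the number in $L$ of discriminant $d$ if $d<0$, and equals three times that number if $d>0$. So the last two rows must have one and three orbits. Of the three forms in the last row, only the first is reducible. The other two are equivalent under a matrix of determinant $-1$. They are not $\Gamma$-equivalent, since $\zed[p^{1/3}]$ has no non-trivial automorphism.

For a form $y=(0,b,b,*)$ of discriminant $D$, take $g_y$ to act by $z\mapsto-\frac12+\eta z$. Here $\eta=\sqrt{3D}/(2b^2)$ if $D>0$, and $\eta=3\sqrt{|D|}/(2b^2)$ if $D<0$. Then (\ref{cusp}) applies with $\xi=-\frac12$ and $\theta=0$. This settles the first three rows, and shows that the reducible form is negligible in the last.

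For $y=(1,0,0,-1)$ and $z=re^{i\vartheta}$ one has $|P_-|^2=(r^3+r^{-3}-2\cos\vartheta)/\sin^3\vartheta$. The critical point is $z=e^{i\pi/3}$. The form $(1,0,0,-p)$ arises from this one by the dilation $z\mapsto p^{1/3}z$. So (\ref{cusp}) applies to it with $\xi+i\eta=p^{1/3}e^{i\pi/3}$ and with $\theta$ independent of $p$. Its mirror image gives the same values of $\phi_n$, because $\phi$ is even.

It remains to show that $\cos(\pi p^{1/3}+n\theta)$ does not tend to zero. If it did, there would be a $\theta'$ such that, for each $\Delta>0$, every large $p$ satisfies $|p^{1/3}-j-\theta'|<\Delta$ for some integer $j$. By the Brun--Titchmarsh inequality, each large $j$ accounts for $O(\Delta j^2/\log j)$ primes. The number of $p\le X$ would then be $o(X/\log X)$, contradicting the prime number theorem in progressions.
\end{proof}

We now turn to the right side of (\ref{fe}). Call a function $F$ \emph{tame} if, on every vertical line far enough to the right, it has an asymptotic expansion to all orders
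\begin{equation}\label{tame}
 F(s)\sim\sum_d(s/i)^{ds}\sum_\mu s^\mu F_{d,\mu}(s),\qquad t\to+\infty .
\end{equation}
Here $d$ runs over a finite set of real numbers, and $\mu$ runs over finitely many progressions $\mu_j-\zed_{\ge0}$ in $\bC$. The coefficients $F_{d,\mu}$ are Dirichlet series with a common half-plane of absolute convergence. Note that $|(s/i)^{ds}|\asymp t^{d\sigma}$.

\begin{lemma}\label{rank}
The coefficients in (\ref{tame}) are determined by $F$. Moreover, let $F=\sum_{j\le J}\gamma_jD_j$, with $\gamma_j\in\sG$ and $D_j$ Dirichlet series.
\begin{enumerate}
\item If $F\ne0$, then for some real $c$ the function $e^{ics}F$ is tame with non-zero expansion. Its coefficients span a finite-dimensional space. If $F\in\sG$, this space consists of finite Dirichlet series.
\item If $F$ is itself tame, then its coefficients span a finite-dimensional space.
\end{enumerate}
\end{lemma}

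\begin{proof}
Suppose that the zero function has a non-zero expansion. Among the pairs with $F_{d,\mu_0}\ne0$, take $d$ maximal, and then $\Re\mu_0$ maximal. For large $\sigma$ the smaller values of $d$ are negligible, so
\[
 \sum_{\Re\mu=\Re\mu_0}s^{\mu-\mu_0}F_{d,\mu}(s)=o(1).
\]
For real $\theta$ and $\lambda>0$, the mean $(\log T)^{-1}\int_1^Tt^{i\theta}\lambda^{it}\,dt/t$ tends to zero unless $\theta=0$ and $\lambda=1$. Multiply the display by $\lambda^{it}$ and take this mean. It follows that every coefficient of $F_{d,\mu_0}$ vanishes, a contradiction.

For (1), we may suppose that each $\gamma_j$ is a gamma factor. Use the reflection formula to make the slopes in $\gamma_j$ positive, and expand the resulting sines and their reciprocals in exponentials. For large $t$ we obtain
\[
 \gamma_j(s)=(s/i)^{d_js}Q_j^{-s}s^{\mu_j}u_j(s)\sum_ce_{j,c}\,e^{-ics},\qquad Q_j>0 .
\]
The last series converges absolutely. Its exponents $c$ are real, and only finitely many exceed any given bound. By Stirling's series, $u_j$ has an expansion in $s^{-1}$ of Gevrey class one for large $s$ in $|\arg s|\le\frac{3\pi}4$. This means that the error after $n$ terms is $O(C^nn!|s|^{-n})$, uniformly in $n$. Thus $F=\sum_ce^{-ics}T_c$, where each $T_c$ is a linear combination of the functions $(s/i)^{d_js}s^{\mu_j}u_jQ_j^{-s}D_j$. Each $T_c$ is tame, with coefficients in the span of the $Q_j^{-s}D_j$.

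We claim that $T_c=0$ if its expansion is zero. Group the terms of $T_c$ according to $d_j$, to $\mu_j$ modulo $\zed$, and to a basis of that span. After removing the common factor, each group is a function with a vanishing expansion of Gevrey class one, in a sector of opening greater than $\pi$. Such a function is zero by Watson's theorem \cite{B94}, which proves the claim. The largest $c$ with $T_c\ne0$ now has the properties required in (1).

For (2), suppose that $F\neq0$ and take $c$ as in (1). If $c>0$, then $e^{ics}F=O(t^{-\infty})$, contrary to the uniqueness of the expansion. If $c<0$, then $F$ has zero expansion. If $c=0$, then (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nofe}]
Suppose that $a_+$ and $a_-$ are not both zero. Multiply (\ref{fe}) by a suitable $e^{ics}$. By Lemma \ref{rank}(1), we may then assume that $a_+$ and $a_-$ are tame, with expansions that are not both zero. Fix a value of $d$ which occurs in one of them. The part of the expansion of $a_\ve$ belonging to $d$ can be written as a finite, possibly empty, sum $\sum_Qu_{\ve,Q}(s)Q^{-s}$. Here $Q>0$, and the $u_{\ve,Q}$ are non-zero formal series in the powers $s^\mu$.

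Let $F$ be either side of (\ref{fe}) divided by $\gamma_0$. By Proposition \ref{expansion}, $F$ is tame, and the coefficient of $\lambda^{-s}$ in $\sum_\mu s^\mu F_{d,\mu}$ is the formal series
\begin{equation}\label{coefficient}
 \sum_\ve\sum_{Qm=\lambda}u_{\ve,Q}(s)\sum_n\beta_{\ve,n}(s)\,c_{\ve,n}(m).
\end{equation}
By Lemma \ref{rank}(2), the $F_{d,\mu}$ span a finite-dimensional space.

Let $\lambda_0$ be the least of the numbers $Qm_\ve$, over the pairs $(\ve,Q)$ that occur. Take $\lambda=\lambda_0p^2$ with $p$ large. For $m=p^2\lambda_0/Q$ to be an integer, $\lambda_0/Q$ must be an integer, and it is at most $m_\ve$. The congruence conditions on discriminants then show that $c_{\ve,n}(m)=0$ unless $\lambda_0/Q=m_\ve$. So (\ref{coefficient}) becomes
\[
 \sum_\ve u_\ve(s)\sum_n\beta_{\ve,n}(s)\,c_{\ve,n}(m_\ve p^2),
\]
where $u_+$ and $u_-$ are independent of $p$ and not both zero. Write $u_\ve\beta_{\ve,n}=\sum_\mu b_\ve(\mu,n)s^\mu$. For each $\mu$, only finitely many $b_\ve(\mu,n)$ are non-zero. We conclude that, as $\mu$ varies, the sequences
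\begin{equation}\label{sequences}
 p\longmapsto\sum_nb_+(\mu,n)\,c_{+,n}(m_+p^2)+\sum_nb_-(\mu,n)\,c_{-,n}(m_-p^2)
\end{equation}
span a finite-dimensional space.

Choose $\ve$ with $u_\ve\ne0$. If both signs qualify, choose the one for which $\eta_\ve(p)$ is smaller. A product of non-zero formal series is non-zero, so Proposition \ref{expansion} shows that $u_\ve\beta_{\ve,n}\ne0$ for infinitely many $n$. Hence
\[
 n(\mu)=\max\{n:b_\ve(\mu,n)\ne0\}
\]
takes infinitely many values. There is therefore a non-trivial linear relation among sequences (\ref{sequences}) having distinct $n(\mu)$. It reads
\[
 c(m_\ve p^2)+c'(m_{-\ve}p^2)=0\qquad\text{for all large }p .
\]
Here $c$ is a non-trivial combination of the $c_{\ve,n}$, and $c'$ is a combination of the $c_{-\ve,n}$. Either $c'=0$, or $\eta_{-\ve}(p)-\eta_\ve(p)\gg p$. In both cases the upper bound of Lemma \ref{special} gives $c'(m_{-\ve}p^2)=o(e^{-2\pi\eta_\ve(p)})$. This contradicts the lower bound of that lemma for $c$.
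\end{proof}

\begin{proof}[Proof of Corollary \ref{zeros}]
By Theorem \ref{main} and (\ref{Mbound}), the subharmonic functions
\[
 s\longmapsto\frac{\log|\sL_\ve(\Lambda,1-Ts)|}{T\log T}
\]
are locally uniformly bounded above as $T\to\infty$. They tend to $6\sigma$ for $\sigma>0$, $t\ne0$. They tend to $0$ for $\sigma<0$, where the first non-zero term of the Dirichlet series dominates. By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho90}, they converge to $6\max(\sigma,0)$ in $L^1_{\mathrm{loc}}$. Taking Laplacians, the rescaled counting measures of the zeros converge to $\frac{6}{2\pi}dt$ on the imaginary axis. The unit disc has mass $\frac6\pi$ and its boundary has mass zero. This gives the first count.

For the second, apply the argument principle to $\sL_\ve(\Lambda,1-s)$ in $1-\sigma_0\le\sigma\le\sigma_0$, $|t|\le T$. On the right edge, Proposition \ref{expansion} shows that this function is a non-zero constant times
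\[
 \frac{\gamma_0(s)}s\left(\sum_mc_{\ve,0}(m)m^{-s}+O(|t|^{-1})\right).
\]
The series is non-zero by Lemma \ref{special}, and its first term dominates when $\sigma_0$ is large. By Stirling's formula, the argument increases along this edge by $8T\log T+O(T)$. On the left edge the first term of $\sL_\ve$ dominates, and the change is $O(T)$. On the horizontal edges the change is $O(\log T)$, by polynomial growth and Jensen's formula. So the number of zeros is $\frac4\pi T\log T+O(T)$.
\end{proof}

\begin{thebibliography}{GGS02}

\bibitem[B94]{B94} W. Balser, \emph{From Divergent Power Series to Analytic Functions}, Lecture Notes in Math. 1582, Springer, 1994.

\bibitem[BH16]{BH16} M. Bhargava and P. Harron, The equidistribution of lattice shapes of rings of integers in cubic, quartic, and quintic number fields, \emph{Compos. Math.} 152 (2016), 1111--1120.

\bibitem[D00]{D00} R. Dedekind, \"Uber die Anzahl der Idealklassen in reinen kubischen Zahlk\"orpern, \emph{J. Reine Angew. Math.} 121 (1900), 40--123.

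\bibitem[DF64]{DF64} B. N. Delone and D. K. Faddeev, \emph{The Theory of Irrationalities of the Third Degree}, Amer. Math. Soc., 1964.

\bibitem[GGS02]{GGS02} W. T. Gan, B. Gross and G. Savin, Fourier coefficients of modular forms on $G_2$, \emph{Duke Math. J.} 115 (2002), 105--169.

\bibitem[H\"o90]{Ho90} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem[H17]{H17} R. Hough, Maass form twisted Shintani $\sL$-functions, \emph{Proc. Amer. Math. Soc.} 145 (2017); arXiv:1606.00461.

\bibitem[H19]{H19} R. Hough, The shape of cubic fields, \emph{Res. Math. Sci.} 6 (2019); arXiv:1705.06393.

\bibitem[HL20]{HL20} R. Hough and E. H. Lee, Eisenstein series twisted Shintani zeta function, arXiv:2007.03170.

\bibitem[HL22]{HL22} R. Hough and E. H. Lee, Subconvexity of twisted Shintani zeta functions, arXiv:2206.00880.

\bibitem[I02]{I02} H. Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., Amer. Math. Soc., 2002.

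\bibitem[LT24]{LT24} E. H. Lee and R. Takloo-Bighash, Automorphic form twisted Shintani zeta functions over number fields, arXiv:2410.11166.

\bibitem[N98]{N98} J. Nakagawa, On the relations among the class numbers of binary cubic forms, \emph{Invent. Math.} 134 (1998), 101--138.

\bibitem[S94]{S94} F. Sato, Zeta functions of prehomogeneous vector spaces with coefficients related to periods of automorphic forms, \emph{Proc. Indian Acad. Sci. Math. Sci.} 104 (1994), 99--135.

\bibitem[S56]{S56} A. Selberg, Harmonic analysis and discontinuous groups in weakly symmetric Riemannian spaces with applications to Dirichlet series, \emph{J. Indian Math. Soc.} 20 (1956), 47--87.

\bibitem[S72]{S72} T. Shintani, On Dirichlet series whose coefficients are class numbers of integral binary cubic forms, \emph{J. Math. Soc. Japan} 24 (1972), 132--188.

\bibitem[T97]{T97} D. Terr, \emph{The Distribution of Shapes of Cubic Orders}, Ph.D. thesis, University of California, Berkeley, 1997.

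\end{thebibliography}

\end{document}
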